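\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{claim}[tw]{Claim}
\theoremstyle{definition}
\newtheorem{uwgi}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\sm}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mc}{\operatorname{MC}}
\newcommand{\lipid}{\operatorname{LIP}^{\mathrm{id}}}
\newcommand{\hlc}[1]{\operatorname{H}_{#1}^{\mathrm{LC}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Sharp extension theorems and reconstruction\\ for open subsets of the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

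\begin{document}
\maketitle

\begin{abstract}
We find the exact range of parameters in the Bilipschitz Extension Theorem of Kubi\'s and Rubin for balls of the Urysohn space. Their technical hypotheses can be dropped altogether if and only if the bilipschitz constant is at least $1+\sqrt2$. We also prove a sharp extension theorem for arbitrary open sets and general moduli of continuity. As an application, we show that the group of locally $\Gamma$-bicontinuous homeomorphisms of an open set determines both the set and the semigroup of moduli $\Gamma$, with no countability assumption on $\Gamma$.

\medskip\noindent
{\bf Keywords and phrases:} Urysohn space, bilipschitz homeomorphism, modulus of continuity, extension theorem, reconstruction theorem.

\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 54E40, 51F30, 22F50, 20E36.
\end{abstract}

\tableofcontents

\section{Introduction}

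Throughout, $\U$ is the {\it Urysohn space} \cite{Ur}. It is the complete separable metric space, unique up to isometry, which contains a copy of each separable metric space and in which every isometry between finite subsets extends to a bijective isometry of the whole space.

Let $X$ be an open subset of $\U$. A homeomorphism of $\U$ is {\it supported in $X$} if it is the identity on $\U\sm X$. We ask when a function between subsets of $X$ extends to a homeomorphism supported in $X$ with the same bilipschitz constant, or with the same modulus of continuity. For $X\ne\U$ put
$$\rho(x)=d(x,\U\sm X).$$
Given $N>0$, a function $f$ is {\it $N$-bigood} if
$$d(x,f(x))\le\frac1N\min\bigl(\rho(x),\rho(f(x))\bigr)$$
for all $x$ in its domain. For balls and $N>1$ this notion is due to Kubi\'s and Rubin. Their main result \cite[Theorem 2.1]{KR} concerns a ball $B$ and numbers $K>1$ and
$$N\ge\frac{K^2}{K-1}.$$
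It says that an $N$-bigood $K$-bilipschitz function between finite subsets of $B$ which fixes the center extends to an $N$-bigood $K$-bilipschitz homeomorphism supported in $B$. A version for totally bounded sets is stated in \cite[Theorem 3.5]{KR}. The statement they aimed at, formulated at the beginning of \cite[Section 2]{KR}, assumes only that $f\cup\id_{\U\sm B}$ is $K$-bilipschitz. We determine exactly when each of the two statements is true.

\begin{tw}\label{main}
Let $B$ be an open ball in $\U$, let $K>1$ and $N>0$. Below, $f$ ranges over functions between finite subsets of $B$.
\begin{enumerate}
\item[(a)] The assertion ``if $f\cup\id_{\U\sm B}$ is $K$-bilipschitz, then $f$ extends to a $K$-bilipschitz homeomorphism supported in $B$'' holds if and only if
$$K\ge1+\sqrt2.$$
\item[(b)] The assertion ``if $f$ is $N$-bigood and $K$-bilipschitz, then $f$ extends to an $N$-bigood $K$-bilipschitz homeomorphism supported in $B$'' holds if and only if
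$$N\ge\frac K{K-1}\qquad\text{or}\qquad\frac1{K-1}\le N\le\frac K{K+1}.$$
\end{enumerate}
When an assertion holds, it holds for all functions with totally bounded domain. When it fails, it fails for a function which is defined at no more than three points and fixes the center.
\end{tw}

A {\it modulus of continuity} is a concave homeomorphism of $[0,\infty)$, and $\mc$ is the set of all of them. For $\al\in\mc$, a function $f$ is {\it $\al$-continuous} if $d(f(u),f(v))\le\al(d(u,v))$ for all $u,v$. It is {\it $\al$-bicontinuous} if it is one-to-one and both $f$ and $f^{-1}$ are $\al$-continuous. The generalization of the extension theorem to such functions was left open in \cite{KR}. Theorem~\ref{open} provides it, for arbitrary open sets. In the bilipschitz case it says that an extension supported in $X$ exists for $N\ge\frac{K+1}{2(K-1)}$, and an $N$-bigood one for $N\ge\frac K{K-1}$. In the class of all open sets, both bounds are optimal for every $K$ (Proposition~\ref{sharp}).

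Our second subject is reconstruction, for which we use the terminology of \cite{KR}. Write $\al\preceq\beta$ if $\al\le\beta$ on some interval $[0,a]$ with $a>0$. An {\it MC-semigroup} is a set $\Gamma\subs\mc$ which contains $t\mapsto2t$, is closed under composition, and is closed downwards with respect to $\preceq$. It is {\it countably generated} if it has a countable $\preceq$-cofinal subset. A function is {\it locally $\Gamma$-continuous} if each point has a neighborhood on which the function is $\al$-continuous for some $\al\in\Gamma$. A homeomorphism is {\it locally $\Gamma$-bicontinuous} if it and its inverse are locally $\Gamma$-continuous. Such homeomorphisms of $X$ onto itself form a group $\hlc\Gamma(X)$.

\begin{tw}\label{recon}
Let $X,Y$ be nonempty open subsets of $\U$, let $\Gamma,\Delta$ be arbitrary MC-semigroups, and let $\varphi\colon\hlc\Gamma(X)\to\hlc\Delta(Y)$ be a group isomorphism. Then $\Gamma=\Delta$, and $\varphi$ is conjugation by a locally $\Gamma$-bicontinuous homeomorphism $\tau\colon X\to Y$.
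\end{tw}

In \cite[Corollary 6.4]{KR} the semigroups have to be countably generated, which excludes for instance $\Gamma=\mc$. Moreover, the equality $\Gamma=\Delta$ is obtained there only for $X=Y=\U$, and the case of other open sets is raised as a question.

We build on several earlier ideas. Points are added to a function by means of Kat\v etov's maximal extension \cite{Ka}, as was done by Kojman and Shelah \cite{KS} and in \cite[Lemma 3.1]{KR}. Controlling the displacement during a back-and-forth construction appears, for isometries, in Cameron and Vershik \cite[Lemma 3]{CV}. In Theorem~\ref{recon} the existence of a conjugating homeomorphism is quoted from \cite{KR,FR}. To study its regularity we compare arbitrary pairs of points with pairs found on chains of equal steps. This idea comes from Rubin and Yomdin \cite{RY}. Their Theorem 3.41, on which \cite{KR} relies, requires countable generation, and Section~\ref{s4} allows us to do without it.

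Two quantities remain undetermined for balls when $1<K<1+\sqrt2$. One is the best bilipschitz constant of an extension in Theorem~\ref{main}(a), for which Corollary~\ref{EK} gives bounds and the asymptotic value $K+\frac12(K-1)^2+O((K-1)^3)$. The other is the least $N$ in Theorem~\ref{main}(b) if the extension is not required to be $N$-bigood.

\section{Extensions supported in an open set}\label{s2}

In this section $X$ is a nonempty proper open subset of $\U$. Call $\al\in\mc$ {\it expanding} if $\al(t)\ge t$ for all $t$. Our aim is the following theorem.

\begin{tw}\label{open}
Let $K>1$ and let $\al$ be an expanding modulus such that $\al(t)\ge Kt$ whenever $0\le t\le\diam X$. Let $A\subs X$ be totally bounded and let $f\colon A\to X$ be $\al$-bicontinuous.
\begin{enumerate}
\item[(a)] Suppose that for every $x\in A$,
$$d(x,f(x))\le\frac{K-1}{K+1}\bigl(\rho(x)+\rho(f(x))\bigr).$$
Then $f$ extends to an $\al$-bicontinuous homeomorphism supported in $X$ which satisfies the same inequality at every point. In particular, this applies if $f$ is $N$-bigood with $N\ge\frac{K+1}{2(K-1)}$.
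\item[(b)] If $f$ is $N$-bigood with $N\ge\frac K{K-1}$, then $f$ extends to an $N$-bigood $\al$-bicontinuous homeomorphism supported in $X$.
\end{enumerate}
\end{tw}

We begin with some elementary facts. A nonnegative concave function on $[0,\infty)$ is nondecreasing and subadditive. For an expanding $\al$ this applies to $\al(t)-t$, and therefore
\begin{equation}\label{inv}
\al^{-1}(u+v)\le\al^{-1}(u)+v\qquad(u,v\ge0).
\end{equation}
Any two points of $\U$ are joined by a {\it line segment}, that is, an isometric copy of a real interval. By uniqueness, multiplying the metric of $\U$ by a positive constant gives a space isometric to $\U$.

We use Huhunai\v svili's theorem \cite{Hu} in the following form (see \cite[Theorem 1.1]{Me}). If $C\subs\U$ is compact and $k\colon C\to\mathbb R$ satisfies
$$|k(z)-k(z')|\le d(z,z')\le k(z)+k(z')\qquad(z,z'\in C),$$
then there is $y\in\U$ with $d(y,z)=k(z)$ for all $z\in C$.

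\begin{prop}\label{point}
Let $C\subs\U$ be compact. Let $\pair{z_i}{r_i}$, $i\in I$, be a nonempty family with $z_i\in C$, $r_i\ge0$ and $d(z_i,z_j)\le r_i+r_j$ for all $i,j$. Then there is $y\in\U$ such that
$$d(y,z)=\inf_{i\in I}\bigl(r_i+d(z_i,z)\bigr)\qquad\text{for all }z\in C.$$
\end{prop}

\begin{proof}
The right-hand side is a $1$-Lipschitz function of $z$, and
$r_i+d(z_i,z)+r_j+d(z_j,z')\ge d(z,z')$ for all $i,j$.
\end{proof}

The next fact describes the constraint imposed by the complement of $X$.

\begin{prop}\label{outside}
Let $\al$ be expanding and $u,v\in\U$.
\begin{enumerate}
\item[(a)] If $d(u,v)\le\al(\rho(u))-\rho(u)$, then $d(v,w)\le\al(d(u,w))$ for all $w\notin X$.
\item[(b)] If $X$ is a finite union of open balls $B(c_i,r_i)$, then the converse of (a) holds, and $\rho(u)=\max\bigl(0,\max_i(r_i-d(u,c_i))\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $\rho(u)\le d(u,w)$, we have $d(u,v)\le\al(d(u,w))-d(u,w)$. Now use the triangle inequality.

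(b) Denote the maximum by $m$. Clearly $\rho(u)\ge m$. Proposition~\ref{point}, applied to the single pair $\pair um$, gives $w$ with $d(w,z)=m+d(u,z)$ for $z=u,v$ and for all the centers $z=c_i$. Then $w\notin X$, so $\rho(u)=m$. For this $w$ the inequality $d(v,w)\le\al(d(u,w))$ reads $m+d(u,v)\le\al(m)$.
\end{proof}

We identify functions with their graphs. Fix an expanding $\al$. For $Q\subs\overline X\times\overline X$, call $f$ {\it $Q$-compliant} if $f\subs Q$, $f$ is $\al$-bicontinuous, and its domain is nonempty and compact.

\begin{lm}\label{bf}
Let $Q\subs\overline X\times\overline X$ be closed and symmetric. Assume that
\begin{enumerate}
\item[(Q1)] $d(x,y)\le\al(\rho(x))-\rho(x)$ for all $\pair xy\in Q$;
\item[(Q2)] for every $Q$-compliant $f$ and every $x\in X$ there is $y$ such that $f\cup\{\pair xy\}$ is $Q$-compliant.
\end{enumerate}
Then every $\al$-bicontinuous $f\subs Q$ with nonempty totally bounded domain extends to an $\al$-bicontinuous homeomorphism $g$ supported in $X$ with $g\restriction\overline X\subs Q$.
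\end{lm}

\begin{proof}
The closure of $f$ is $Q$-compliant, and so is the inverse of any $Q$-compliant function. By (Q2) we can add the points of a countable dense subset of $X$, one at a time, to the domain and to the range. The closure of the union of these functions is an $\al$-bicontinuous bijection $g$ of $\overline X$ contained in $Q$. By (Q1) it fixes each point of $\overline X\sm X$. Extend it by the identity. By (Q1) and Proposition~\ref{outside}(a), both $g$ and $g^{-1}$ remain $\al$-continuous.
\end{proof}

The key to (Q2) is to move the new point as little as possible. Let $A$ be nonempty and compact, let $f\colon A\to\U$ be $\al$-bicontinuous, and let $x\in\U$. For $a\in A$ put
$$d_a=d(x,a),\qquad s_a=d(x,f(a)),\qquad\delta_a=d(a,f(a)).$$
Note that $|s_a-d_a|\le\delta_a$. Define
\begin{equation}\label{s}
s=\max\Bigl(0,\ \max_{a\in A}\bigl(s_a-\al(d_a)\bigr),\ \max_{a\in A}\bigl(\al^{-1}(d_a)-s_a\bigr)\Bigr).
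\end{equation}
We keep this notation whenever (Q2) is being verified.

\begin{lm}\label{one}
(a) There is $y\in\U$ such that $d(x,y)\le s$ and $f\cup\{\pair xy\}$ is $\al$-bicontinuous.

(b) Suppose that $c\in\U$ and $R\ge d(x,c)$ satisfy
$$d(c,f(a))\le R+\al(d_a)\qquad\text{and}\qquad\al^{-1}(d_a)\le R+d(c,f(a))$$
for all $a\in A$. Then in (a) we may also require $d(y,c)\le R$.
\end{lm}

\begin{proof}
The assumptions of (b) hold for $c=x$ and $R=s$, so it suffices to prove (b). Consider the pairs $\pair xs$, $\pair cR$ and $\pair{f(a)}{\al(d_a)}$ for $a\in A$. They satisfy the hypothesis of Proposition~\ref{point}. This follows from \eqref{s}, from the assumptions on $R$, and from
$$d(f(a),f(b))\le\al(d_a+d_b)\le\al(d_a)+\al(d_b).$$
Let $y$ be the resulting point, with $C=f[A]\cup\{x,c\}$. Then $d(y,x)\le s$, $d(y,c)\le R$ and $d(y,f(a))\le\al(d_a)$.

It remains to see that $d(y,f(a))\ge\al^{-1}(d_a)$. This distance is the infimum of the numbers $s+s_a$, $R+d(c,f(a))$ and $\al(d_b)+d(f(b),f(a))$ for $b\in A$. The first two are at least $\al^{-1}(d_a)$ by the choice of $s$ and $R$. For the others, \eqref{inv} gives
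$$\al(d_b)+d(f(b),f(a))\ge d_b+\al^{-1}(d(a,b))\ge\al^{-1}(d_a).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
We may assume that $A\ne\emptyset$. In case (a) let $\Lambda$ consist of the single pair $\pair{\frac{K-1}{K+1}}{\frac{K-1}{K+1}}$. In case (b) let $\Lambda=\{\pair{\frac1N}0,\pair0{\frac1N}\}$. Every $\pair\lambda\mu\in\Lambda$ satisfies
\begin{equation}\label{lm}
1+\lambda\le K(1-\mu)\qquad\text{and}\qquad1+\mu\le K(1-\lambda).
\end{equation}
Let $Q$ be the set of $\pair xy\in\overline X\times\overline X$ such that $d(x,y)\le\lambda\rho(x)+\mu\rho(y)$ for all $\pair\lambda\mu\in\Lambda$. This set is closed and symmetric. By Lemma~\ref{bf} it is enough to check (Q1) and (Q2).

Let $\pair xy\in Q$. From $\rho(y)\le\rho(x)+d(x,y)$ and \eqref{lm} we obtain
$$d(x,y)\le\frac{\lambda+\mu}{1-\mu}\,\rho(x)\le(K-1)\rho(x).$$
As $\rho(x)\le\diam X$, this gives (Q1).

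For (Q2), take $y$ from Lemma~\ref{one}(a) and fix $\pair\lambda\mu\in\Lambda$. We show that $s\le\lambda\rho(x)+\mu\rho(y)$. This is clear if $s=0$. Otherwise one of the following cases occurs for some point $a$.

{\it Case 1: $s=s_a-\al(d_a)$.} Since $d(y,f(a))\le\al(d_a)$,
\begin{align*}
s&\le\delta_a+d_a-\al(d_a)\le\lambda\rho(a)+\mu\rho(f(a))+d_a-\al(d_a)\\
&\le\lambda\rho(x)+\mu\rho(y)+(1+\lambda)d_a-(1-\mu)\al(d_a).
\end{align*}
Now use $\al(d_a)\ge Kd_a$ and \eqref{lm}.

{\it Case 2: $s=e-s_a$, where $e=\al^{-1}(d_a)$.} Here $d(y,f(a))\le s+s_a=e$, so
$$s\le\delta_a-d_a+e\le\lambda\rho(x)+\mu\rho(y)+(1+\mu)e-(1-\lambda)d_a.$$
Since $e\le d_a\le\diam X$, we have $d_a=\al(e)\ge Ke$, and \eqref{lm} applies again.

Thus $d(x,y)\le\lambda\rho(x)+\mu\rho(y)$. Finally $y\in X$, since otherwise $0<\rho(x)\le d(x,y)\le\lambda\rho(x)$, whereas $\lambda<1$. Hence $\pair xy\in Q$.
\end{proof}

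\begin{uwgi}
For bounded $X$, Theorem~\ref{open} covers every $\al$ for which there is a nontrivial $\al$-bicontinuous homeomorphism supported in $X$. Such an $\al$ is expanding, because all distances occur in $\U\sm X$. It is not the identity, by Proposition~\ref{outside}(b) applied to a ball containing $X$. By concavity $\al(t)>t$ for all $t>0$, and one can take $K=\al(D)/D$ with $D=\diam X$.
\end{uwgi}

One example shows that neither bound on $N$ can be lowered.

\begin{prop}\label{sharp}
For all $K>1$ and $N>0$ there are a union $X$ of four open balls and an $N$-bigood $K$-bilipschitz function $f$ between two-point subsets of $X$ with the following property. If $f$ extends to a $K$-bilipschitz homeomorphism $g$ supported in $X$, then $N\ge\frac{K+1}{2(K-1)}$. If $g$ is also $N$-bigood, then $N\ge\frac K{K-1}$.
\end{prop}

\begin{proof}
Choose four points with
\begin{gather*}
d(x_1,x_2)=2,\qquad d(x_1,y_1)=d(x_2,y_2)=2K-2,\\
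d(y_1,y_2)=d(x_1,y_2)=d(x_2,y_1)=2K.
\end{gather*}
The triangles have sides $2,2K-2,2K$ or $2K-2,2K,2K$, so this is possible. Let $X$ be the union of the balls of radius $R=2N(K-1)$ about these points, and let $f(x_i)=y_i$. Then $f$ is $N$-bigood and $K$-bilipschitz.

Proposition~\ref{point}, applied to $\pair{x_1}1$ and $\pair{x_2}1$, gives $x$ with $d(x,x_i)=1$ and $d(x,y_i)=2K-1$. Put $y=g(x)$. Then $d(y,y_i)\le K$, so $d(x,y)\ge K-1$. Proposition~\ref{outside}(b), applied to $g^{-1}$ at $y$, yields $\rho(y)\ge1$. Each of the four centers is at distance $2K$ from $y_1$ or from $y_2$, and hence at distance at least $K$ from $y$. So $1\le\rho(y)\le R-K$, which is the first bound. If $g$ is $N$-bigood, then $R/2=N(K-1)\le\rho(y)\le R-K$, which is the second.
\end{proof}

\section{Extensions supported in a ball}\label{s3}

Here $X$ is a ball $B=B(c,r)$, and we prove Theorem~\ref{main}. The closure $\overline B$ is the closed ball, and $\rho(z)=r-d(z,c)$ on it. Thus Lemma~\ref{one}(b) lets us keep the new point $y$ away from the complement of $B$. This leads to the following more general form of the positive part of Theorem~\ref{main}(a).

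\begin{tw}\label{silver}
Let $\al\in\mc$ satisfy $\al(t)\ge(1+\sqrt2)t$ for all $t$. Let $A\subs B$ be totally bounded and $f\colon A\to B$. If $f\cup\id_{\U\sm B}$ is $\al$-bicontinuous, then it extends to an $\al$-bicontinuous homeomorphism of $\U$.
\end{tw}

\begin{lm}\label{ball}
Let $\al$ be expanding and let $\psi$ be a homeomorphism of $[0,\infty)$ such that for all $u,v\ge0$,
\begin{align}
\psi(u+v)&\le\psi(u)+\al(v)-v,\label{p1}\\
\psi(u+\al(v))&\ge\psi(u)+\al(v)+v.\label{p2}
\end{align}
Then the set
$$Q=\bigl\{\pair xy\in\overline B\times\overline B\colon d(x,y)\le\psi\bigl(\min(\rho(x),\rho(y))\bigr)\bigr\}$$
satisfies the assumptions of Lemma~\ref{bf}.
\end{lm}

\begin{proof}
The set $Q$ is closed and symmetric, and (Q1) follows from \eqref{p1} with $u=0$. Let $f\colon A\to\overline B$ be $Q$-compliant and $x\in B$. With $s$ as in \eqref{s}, put $m=\psi^{-1}(s)$. We claim that for every $b\in A$,
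\begin{align}
m&\le\rho(x),\label{m1}\\
m&\le\rho(f(b))+\al(d_b),\label{m2}\\
\al^{-1}(d_b)&\le r-m+d(c,f(b)).\label{m3}
\end{align}
These are exactly the assumptions of Lemma~\ref{one}(b) for $R=r-m$. That lemma then gives $y\in\overline B$ with $\rho(y)\ge m$ and $d(x,y)\le\psi(m)$. In view of \eqref{m1} we get $\pair xy\in Q$, and (Q2) follows. We prove the claim in two cases.

{\it Case 1: $s=s_a-\al(d_a)$ for some $a\in A$.} By \eqref{p1},
$$\psi(m+d_a)\le s+\al(d_a)-d_a=s_a-d_a\le\delta_a.$$
Therefore $m+d_a\le\min(\rho(a),\rho(f(a)))$. This gives \eqref{m1}. Together with \eqref{inv} it also gives \eqref{m3}:
$$\al^{-1}(d_b)\le d_a+d(f(a),f(b))\le d_a+r-\rho(f(a))+d(c,f(b))\le r-m+d(c,f(b)).$$
Going from $x$ to $f(a)$ through $b$ and $f(b)$, we see that $s_a\le d_b+\delta_b+\al(d_b)+\al(d_a)$. So by \eqref{p2},
$$\psi(m)=s\le\psi(\rho(f(b)))+\al(d_b)+d_b\le\psi\bigl(\rho(f(b))+\al(d_b)\bigr),$$
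which is \eqref{m2}.

{\it Case 2: $s=0$, or $s=\al^{-1}(d_a)-s_a$ for some $a\in A$.} We first show that $m+s\le\rho(x)$. This is clear if $s=0$. Otherwise $\al(s+s_a)=d_a$, and \eqref{p1} gives
$$\psi(m+s+s_a)\le s+d_a-(s+s_a)\le\delta_a\le\psi(\rho(f(a))).$$
Hence $m+s\le\rho(f(a))-s_a\le\rho(x)$. Now \eqref{m1} is immediate, and \eqref{m2} and \eqref{m3} follow from \eqref{s}:
\begin{gather*}
\rho(f(b))+\al(d_b)\ge\rho(f(b))+s_b-s\ge\rho(x)-s\ge m,\\
\al^{-1}(d_b)\le s+s_b\le s+r-\rho(x)+d(c,f(b))\le r-m+d(c,f(b)).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{silver}]
Put $\psi(t)=\al(t)-t$. Then \eqref{p1} is the subadditivity of $\psi$. The function $\psi(t)-\sqrt2\,t$ is nonnegative and concave, hence nondecreasing. So $\psi$ is a homeomorphism, and
$$\psi(u+\al(v))-\psi(u)\ge\sqrt2\,\al(v)\ge\al(v)+(\sqrt2-1)(\sqrt2+1)v=\al(v)+v.$$
This is \eqref{p2}. By Proposition~\ref{outside}(b), $f$ is contained in the set $Q$ of Lemma~\ref{ball}. Apply Lemma~\ref{bf}.
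\end{proof}

We turn to the example which accounts for the gap in Theorem~\ref{main}(b).

\begin{lm}\label{example}
Let $K>1$ and $\frac K{K+1}<N<\frac K{K-1}$. Put $\theta=\frac12\bigl(\frac KN-K+1\bigr)$, so that $0<\theta<1$. For all large $r$ there are an $N$-bigood $K$-bilipschitz function $f$ between three-point subsets of $B(c,r)$ with $f(c)=c$, and a point $x$, such that every $L$-Lipschitz $g\colon\U\to\U$ extending $f$ satisfies
\begin{equation}\label{obs}
\rho(g(x))\le N(K-1)+L\theta,\qquad d(x,g(x))\ge2K-1+\theta-L(1-\theta).
\end{equation}
\end{lm}

\begin{proof}
Define a metric on four points by
\begin{align*}
d(x_1,x_2)&=1,&d(x_1,y_1)&=K-1,&d(x_1,y_2)&=2K-1,\\
d(y_1,y_2)&=K,&d(x_2,y_1)&=K,&d(x_2,y_2)&=2K-2+2\theta.
\end{align*}
The two triangles containing $x_1$ and $y_1$ are degenerate. The other two satisfy the triangle inequalities because $0<\theta<1$. For large $r$ we can add a fifth point $c$ by setting
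$$d(c,z)=r-N(K-1)-d(z,y_1)$$
for each of the four points $z$. Embed this space in $\U$ so that $c$ is the center of the ball. Then
$$\rho(x_1)>\rho(y_1)=N\,d(x_1,y_1),\qquad\rho(x_2)=\rho(y_2)=N(K-1)+K=N\,d(x_2,y_2).$$
So the function given by $f(c)=c$ and $f(x_i)=y_i$ is $N$-bigood. It is $K$-bilipschitz for large $r$, since $d(c,y_i)/d(c,x_i)\to1$.

Proposition~\ref{point}, applied to $\pair{x_1}\theta$ and $\pair{x_2}{1-\theta}$, gives $x$ with
$$d(x,x_1)=\theta,\qquad d(x,x_2)=1-\theta,\qquad d(x,y_2)=2K-1+\theta.$$
Now \eqref{obs} follows from $d(g(x),y_1)\le L\theta$ and $d(g(x),y_2)\le L(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The positive part of (a) is a case of Theorem~\ref{silver}. In (b), the range $N\ge\frac K{K-1}$ is covered by Theorem~\ref{open}(b). For the other range use Lemmas~\ref{ball} and~\ref{bf} with $\al(t)=Kt$ and $\psi(t)=t/N$. Conditions \eqref{p1} and \eqref{p2} then say precisely that $N\ge\frac1{K-1}$ and $N\le\frac K{K+1}$.

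For the negative parts we may rescale the metric and assume that $r$ is large. Suppose that $N<\frac1{K-1}$. Take $u,v$ with $d(u,c)=d(v,c)=r-1$ and $d(u,v)=1/N$. The isometry $c\mapsto c$, $u\mapsto v$ is $N$-bigood. By Proposition~\ref{outside}(b) it has no $K$-bilipschitz extension supported in $B$.

Suppose that $\frac K{K+1}<N<\frac K{K-1}$, and take $f,x$ from Lemma~\ref{example}. For any $K$-Lipschitz extension $g$, \eqref{obs} gives
$$N\,d(x,g(x))\ge N(K-1)+N(K+1)\theta>N(K-1)+K\theta\ge\rho(g(x)).$$
So $g$ is not $N$-bigood. This completes (b).

Finally, if $1<K<1+\sqrt2$, then $N=\frac1{K-1}$ lies strictly between $\frac K{K+1}$ and $\frac K{K-1}$. For the corresponding $f$, Proposition~\ref{outside}(a) shows that $f\cup\id_{\U\sm B}$ is $K$-bilipschitz. By Proposition~\ref{outside}(b), every $K$-bilipschitz homeomorphism supported in $B$ is $N$-bigood. Hence none of them extends $f$.
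\end{proof}

The loss for small $K$ can be estimated. Let $E(K)$ be the infimum of those $L\ge1$ for which every $f$ between finite subsets of $B$, with $f\cup\id_{\U\sm B}$ $K$-bilipschitz, extends to an $L$-bilipschitz homeomorphism supported in $B$.

\begin{wn}\label{EK}
If $1<K<1+\sqrt2$, then $K<E(K)\le\min\bigl(1+\sqrt2,\frac{K+1}{3-K}\bigr)$. As $K\to1$,
$$E(K)=K+\tfrac12(K-1)^2+O\bigl((K-1)^3\bigr).$$
\end{wn}

\begin{proof}
Theorem~\ref{silver} gives $E(K)\le1+\sqrt2$. The number $L=\frac{K+1}{3-K}=K+\frac{(K-1)^2}{3-K}$ satisfies $\frac{L+1}{2(L-1)}=\frac1{K-1}$. The functions in question are $\frac1{K-1}$-bigood, so Theorem~\ref{open}(a) gives $E(K)\le L$.

For the lower bound use Lemma~\ref{example} with $N=\frac1{K-1}$, so that $\theta=\frac12(K-1)^2$. For any $L$, an $L$-bilipschitz extension $g$ supported in $B$ satisfies $d(x,g(x))\le(L-1)\rho(g(x))$. By \eqref{obs} this implies $2(L-K)\ge\theta(2-(L-1)^2)$. Hence
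$$E(K)-K\ge\tfrac14(K-1)^2\bigl(2-(E(K)-1)^2\bigr).$$
This excludes $E(K)\le K$. Together with the upper bound it gives the asymptotic formula.
\end{proof}

\section{Moving sequences of pairs}\label{s4}

If a semigroup is not countably generated, we cannot test membership in it by passing to subsequences of scales. We need homeomorphisms which act suitably on \emph{all} but finitely many members of a given sequence of pairs, however these pairs are located. They are constructed in this section.

Fix $c\in\U$ and write $B_i=B(c,i)$. For a pair $p=\pair uv$, call $u$ its {\it base} and $|p|=d(u,v)$ its {\it length}, and let $g(p)=\pair{g(u)}{g(v)}$.

\begin{tw}\label{pairs}
Let $p_k$, $k\in\mathbb N$, be pairs of distinct points of $B_1$ with $|p_k|\to0$. For each $k$ let $\chi_k$ be a function on $B_2\times B_2$ with finitely many values, and let $T_k$ be a set of pairs. Assume the following.
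\begin{enumerate}
\item[(D)] For every $\eps>0$ and all sufficiently large $k$: whenever $u\in B_3$ and $0<t\le4|p_k|$, some pair in $T_k$ has length $t$ and has its base within distance $\eps$ of $u$.
\end{enumerate}
Then there are $2$-bilipschitz homeomorphisms $g,h$ supported in $B_4$ and, for all large $k$, pairs $q_k\in B_2\times B_2$ such that $g(p_k)\in B_2\times B_2$ and
$$\chi_k(q_k)=\chi_k(g(p_k)),\qquad h(q_k)\in T_k,\qquad\tfrac14|p_k|\le|h(q_k)|\le4|p_k|.$$
\end{tw}

Both $g$ and $h$ will be infinite compositions. Call a homeomorphism {\it $\eta$-small} if it is supported in $B_4$, is $(1+\eta)$-bilipschitz, and moves each point by at most $4\eta$. Put $\eta_j=20^{-j}$.

\begin{prop}\label{small}
(a) Let $0<\eta\le1$. A $(1+\eta)$-bilipschitz function between finite subsets of $B_3$ which moves each point by at most $\eta/2$ extends to an $\eta$-small homeomorphism.

(b) Let $f_j$ be $\eta_j$-small for $j\ge1$, and put $g_0=\id$ and $g_j=f_j\circ g_{j-1}$. Then each $g_j$ is $2$-bilipschitz and moves points by less than $1/4$. The $g_j$ converge to a $2$-bilipschitz homeomorphism $g$ supported in $B_4$, and $d(g(z),g_j(z))<\eta_j/4$ for all $z$ and all $j\ge0$.
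\end{prop}

\begin{proof}
(a) Apply Theorem~\ref{open}(a) with $X=B_4$ and $K=1+\eta$. We have $\rho>1$ on $B_3$, $\rho\le4$ everywhere, and $\eta/4\le\frac{K-1}{K+1}\le\eta/2$.

(b) The estimates follow from $\prod_{j\ge1}(1+\eta_j)<2$ and $4\sum_{i>j}\eta_i=4\eta_j/19$. The range of $g$ is closed, because $g$ is bilipschitz. It is dense, because $g$ is a uniform limit of surjections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Put $\sigma_j=\eta_j^2/200$. Choose $k_1<k_2<\cdots$ so that for $k\ge k_j$ we have $4|p_k|\le\sigma_j$, and the property in (D) holds with $\eps=\sigma_j$. Let $I_j=\{k\colon k_j\le k<k_{j+1}\}$.

For $k\in I_j$ let $P_k$ be the set of $q\in B_2\times B_2$ with $\frac12|p_k|\le|q|\le2|p_k|$. The values of $\chi_k$ split $P_k$ into finitely many classes. Call a class {\it thin} if the bases of its members can be covered by finitely many open balls of radius $\eta_j/4$, and {\it thick} otherwise. Since $I_j$ is finite, there is a finite set $F_j$ such that the balls of radius $\eta_j/4$ about its points cover the bases of all thin classes of all $P_k$, $k\in I_j$.

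{\it Construction of $g$.} We move each $p_k$ into a thick class. Let $E_j$ be the set of bases of the pairs $p_k$, $k\in I_j$. Suppose that $g_{j-1}$ has been defined as in Proposition~\ref{small}(b), and let $Z=g_{j-1}[E_j]\cup F_j$. The finite space $Z\times\{0,\eta_j/2\}$ with the sum metric embeds in $\U$ over $Z$. So there are points $z'\in\U$, for $z\in Z$, with
$$d(z',w')=d(z,w),\qquad d(z',w)=d(z,w)+\eta_j/2\qquad(z,w\in Z).$$
By Proposition~\ref{small}(a), the map $z\mapsto z'$ on $g_{j-1}[E_j]$ extends to an $\eta_j$-small homeomorphism $f_j$. Put $g_j=f_j\circ g_{j-1}$, and let $g=\lim g_j$.

Each point of $g_j[E_j]$ is at distance at least $\eta_j/2$ from all points of $F_j$. So each point of $g[E_j]$ is at distance more than $\eta_j/4$ from them. Thus for $k\in I_j$ the pair $g(p_k)$, which belongs to $P_k$, lies in a thick class $C_k$.

By thickness we can now choose $q_k\in C_k$, recursively for $k\ge k_1$, so that for $k\in I_j$ the base of $q_k$ is at distance at least $\eta_j/4$ from both points of every earlier $q_l$.

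{\it Construction of $h$.} Suppose that $h_{j-1}$ has been defined as in Proposition~\ref{small}(b), and put $\tilde q_k=h_{j-1}(q_k)$. Let $k\in I_j$. Then $0<|\tilde q_k|\le4|p_k|\le\sigma_j$. Hence each point of $\tilde q_k$ is at distance at least $\eta_j/8-\sigma_j\ge\eta_j/10$ from each point of every earlier $\tilde q_l$. By (D) there is $q_k'\in T_k$ of the same length as $\tilde q_k$, with base within $\sigma_j$ of the base of $\tilde q_k$.

Let $f$ be the finite function which maps $\tilde q_k$ to $q_k'$ for $k\in I_j$ and fixes the points of $\tilde q_l$ for $k_1\le l<k_j$. It moves points by at most $3\sigma_j\le\eta_j/2$, and its domain and range lie in $B_3$. It preserves the distance within each pair and the distances among the points of the $\tilde q_l$ with $l<k_j$. Every other distance is at least $\eta_j/10$ and changes by at most
$$6\sigma_j\le\frac{\eta_j}2\cdot\frac{\eta_j}{10}.$$
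So $f$ is $(1+\eta_j)$-bilipschitz. Extend it to an $\eta_j$-small homeomorphism $f_j'$, and put $h_j=f_j'\circ h_{j-1}$.

Let $h=\lim h_j$. For $k\in I_j$ the later steps do not move $h_j(q_k)$, so $h(q_k)=q_k'\in T_k$. The bounds on $|h(q_k)|$ hold because $q_k\in P_k$ and $h$ is $2$-bilipschitz.
\end{proof}

\section{Recovering the local structure and the semigroup}\label{s5}

Let $X,Y$ be nonempty open subsets of $\U$, now possibly equal to $\U$. Let $\lipid(X)$ be the group of restrictions to $X$ of bilipschitz homeomorphisms supported in $X$. We write $g^\tau=\tau\circ g\circ\tau^{-1}$. The topological part of Theorem~\ref{recon} is known.

\begin{tw}[{\cite[Theorem 5.1 and Corollary 5.5]{KR}, based on \cite[Theorem B]{FR}}]\label{top}
Let $G\supseteq\lipid(X)$ and $H\supseteq\lipid(Y)$ be groups of homeomorphisms of $X$ and $Y$ respectively. For every isomorphism $\varphi\colon G\to H$ there is a homeomorphism $\tau\colon X\to Y$ with $\varphi(g)=g^\tau$ for all $g\in G$.
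\end{tw}

The main result of this section concerns the regularity of $\tau$.

\begin{tw}\label{reg}
Let $\Delta$ be an MC-semigroup and let $\tau\colon X\to Y$ be a homeomorphism such that $g^\tau\in\hlc\Delta(Y)$ for all $g\in\lipid(X)$. Then
\begin{enumerate}
\item[(a)] $\tau$ is locally $\Delta$-continuous;
\item[(b)] if $\tau^{-1}$ is locally uniformly continuous, then it is locally $\Delta$-continuous.
\end{enumerate}
\end{tw}

Note that an MC-semigroup contains all linear moduli. It is also closed under sums. Indeed, given $\al,\beta$ in it, choose $C\ge1$ so that $C\al(t)\ge t$ and $C\beta(t)\ge t$ near $0$. Then $\al+\beta\preceq2(C\al)\circ(C\beta)$.

\begin{lm}\label{loc}
Under the assumptions of Theorem~\ref{reg}, every nonempty open $V\subs X$ contains a ball $B$ of $\U$ with the following property: for each $2$-bilipschitz homeomorphism $g$ supported in $B$ there is $\al\in\Delta$ such that $g^\tau$ is $\al$-continuous on the whole of $\tau[B]$.
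\end{lm}

\begin{proof}
Take pairwise disjoint open balls $D_n\subs V$ converging to a point $z\in V$. Suppose that the property fails for each $D_n$, as witnessed by $g_n$. Let $g$ equal $g_n$ on $D_n$ and the identity elsewhere.

A line segment between points of two different balls is connected, so it passes through a point outside all the balls. Splitting the segment at such a point shows that $g$ and $g^{-1}$ are $2$-Lipschitz. Hence $g^\tau$ is $\al$-continuous on a neighborhood of $\tau(z)$, for some $\al\in\Delta$. That neighborhood contains $\tau[D_n]$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Fix $x\in X$. By Theorem~\ref{open}, applied to a small ball, $x$ has an open neighborhood $V$ contained in its orbit under $\lipid(X)$. Take a ball $B\subs V$ as in Lemma~\ref{loc}, with center $c$. If $g\in\lipid(X)$ maps $x$ to $c$, then
$$\tau=(g^\tau)^{-1}\circ\tau\circ g\qquad\text{and}\qquad\tau^{-1}=g^{-1}\circ\tau^{-1}\circ g^\tau.$$
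So it suffices to prove (a) near $c$ and (b) near $\tau(c)$.

The property in Lemma~\ref{loc} passes to smaller balls. We may therefore assume that $\tau[B]\subs B(\tau(c),\ell/2)\subs Y$ for some $\ell>0$. In case (b) we may also assume that $\tau^{-1}$ is uniformly continuous on $\tau[B]$. Any two points of $\tau[B]$ are joined in $Y$ by a path of length at most $\ell$. After rescaling the copy of $\U$ which contains $X$, we have $B=B_4$ in the notation of Section~\ref{s4}.

\begin{claim}\label{cl}
Let $p_k$ be pairs of distinct points of $B_1$ with $|p_k|\to0$, and let $M_k\to\infty$. Then there is $\beta\in\Delta$ such that for all large $k$,
\begin{equation}\label{ca}
|\tau(p_k)|\le\beta(M_k|p_k|).
\end{equation}
In case (b) there is also $\beta'\in\Delta$ such that for all large $k$,
\begin{equation}\label{cb}
|p_k|\le M_k\,\beta'(|\tau(p_k)|).
\end{equation}
\end{claim}

\begin{proof}
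Define
$$T_k=\{q\in B\times B\colon|\tau(q)|\le M_k|q|\},\qquad T_k'=\{q\in B\times B\colon|q|\le M_k|\tau(q)|\}.$$
We check (D) for these sets. Let $0<t\le\eps<1$ and $u\in B_3$. Put $n=\lfloor\eps/t\rfloor$, so that $\eps/2\le nt\le\eps$, and choose $v$ with $d(u,v)=nt$.

There is a path in $X$ from $u$ to $v$ whose image under $\tau$ has length at most $\ell$. Choose points $u=u_0,u_1,\dots,u_n$ in order along this path with $d(u_i,u_{i+1})=t$. This is possible because $d(u_i,v)\ge(n-i)t\ge t$ for $i<n$. All the $u_i$ are within $\eps$ of $u$. One of the pairs $q=\pair{u_i}{u_{i+1}}$ has $|\tau(q)|\le\ell/n\le2\ell t/\eps$. It belongs to $T_k$ once $M_k\ge2\ell/\eps$.

In case (b), uniform continuity gives $d(\tau(u),\tau(v))\ge m$, where $m>0$ depends only on $\eps$. Divide a line segment from $u$ to $v$ into $n$ equal parts. The endpoints of one part form a pair $q$ with $|\tau(q)|\ge m/n\ge mt/\eps$. It belongs to $T_k'$ once $M_k\ge\eps/m$.

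Put $\zeta_k=\min(|p_k|,|\tau(p_k)|)$ and $\chi_k(q)=\lfloor|\tau(q)|/\zeta_k\rfloor$. Since $\tau[B]$ is bounded, $\chi_k$ has finitely many values. Apply Theorem~\ref{pairs}, either to the sets $T_k$ or to the sets $T_k'$, and obtain $g$, $h$ and $q_k$. The numbers $|\tau(q_k)|$ and $|\tau(g(p_k))|$ differ by less than $\zeta_k$. Choose $\al\in\Delta$ such that $g^\tau$, $h^\tau$ and their inverses are $\al$-continuous on $\tau[B]$.

With the sets $T_k$ we get, for large $k$,
\begin{align*}
|\tau(p_k)|&\le\al\bigl(|\tau(q_k)|+\zeta_k\bigr)\le\al\bigl(\al(|\tau(h(q_k))|)+|p_k|\bigr)\\
&\le\al\bigl(\al(4M_k|p_k|)+M_k|p_k|\bigr).
\end{align*}
This is \eqref{ca} with $\beta(t)=\al(\al(4t)+t)$. With the sets $T_k'$ we get
\begin{align*}
\tfrac14|p_k|&\le|h(q_k)|\le M_k|\tau(h(q_k))|\le M_k\,\al\bigl(|\tau(g(p_k))|+\zeta_k\bigr)\\
&\le M_k\,\al\bigl(\al(|\tau(p_k)|)+|\tau(p_k)|\bigr).
\end{align*}
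This is \eqref{cb} with $\beta'(t)=4\al(\al(t)+t)$.
\end{proof}

For $\gamma\in\mc$ the ratio $\gamma(t)/t$ is nonincreasing, so there are two cases.

{\it Case 1: every member of $\Delta$ is bounded by a linear function.} Suppose that $\tau$ is not Lipschitz on any neighborhood of $c$. Choose pairs $p_k$ converging to $c$ such that $M_k=(|\tau(p_k)|/|p_k|)^{1/2}\to\infty$. Then \eqref{ca} gives $M_k^2=O(M_k)$, a contradiction. For (b) argue in the same way with \eqref{cb} and $M_k=(|p_k|/|\tau(p_k)|)^{1/2}$.

{\it Case 2: some $\gamma\in\Delta$ satisfies $\gamma(t)/t\to\infty$ as $t\to0$.} With $p$ ranging over $B_1\times B_1$, let
$$\omega(t)=\sup\{|\tau(p)|\colon|p|\le t\},\qquad\omega'(t)=\sup\{|p|\colon|\tau(p)|\le t\}.$$
Both are finite and positive for $t>0$. Choose $p_k$ with $|p_k|\le2^{-k}$ and $|\tau(p_k)|\ge\frac12\omega(2^{-k})$, and put $M_k=\gamma(|p_k|)/|p_k|$. By \eqref{ca}, $\omega(2^{-k})\le2\beta(\gamma(2^{-k}))$ for all large $k$. Hence $\omega(t)\le2\beta(\gamma(2t))$ for all small $t$, which proves (a).

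For (b) choose $p_k$ with $|\tau(p_k)|\le2^{-k}$ and $|p_k|\ge\frac12\omega'(2^{-k})$. Then $|p_k|\to0$ by uniform continuity. Put $M_k=|p_k|/\gamma^{-1}(|p_k|)$. By \eqref{cb}, $|p_k|\le\gamma(\beta'(2^{-k}))$ for all large $k$. Hence $\omega'(t)\le2\gamma(\beta'(2t))$ for all small $t$, which proves (b).
\end{proof}

It remains to distinguish the semigroups. The next statement answers the question at the end of the introduction of \cite{KR}.

\begin{prop}\label{dist}
For a nonempty open $X\subs\U$ and MC-semigroups $\Gamma,\Delta$, we have $\hlc\Gamma(X)\subs\hlc\Delta(X)$ if and only if $\Gamma\subs\Delta$.
\end{prop}

\begin{proof}
One direction is obvious. Assume the inclusion of groups and let $\gamma\in\Gamma$. Then $\al(t)=\gamma(t)+2t$ belongs to $\Gamma$. Take a ball $B=B(c,r)\subs X$, an isometric embedding $e\colon[0,\infty)\to\U$ with $e(0)=c$, and $t_0>0$ with $\al(t_0)\le r/3$. Define
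$$f(e(t))=e(\al(t))\qquad(0\le t\le t_0).$$
Since $|t-t'|\le|\al(t)-\al(t')|\le\al(|t-t'|)$, the function $f$ is $\al$-bicontinuous. It is $2$-bigood with respect to $B$. By Theorem~\ref{open}(b) with $K=N=2$, it extends to an $\al$-bicontinuous homeomorphism $g$ supported in $B$.

Now $g\restriction X\in\hlc\Gamma(X)\subs\hlc\Delta(X)$. So there is $\beta\in\Delta$ such that $\al(t)=d(g(c),g(e(t)))\le\beta(t)$ for all small $t$. Thus $\gamma\preceq\beta$, and $\gamma\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recon}]
By Theorem~\ref{top}, $\varphi$ is conjugation by a homeomorphism $\tau\colon X\to Y$. Theorem~\ref{reg}(a), applied to $\tau$ and to $\tau^{-1}$, shows that $\tau$ is locally $\Delta$-continuous and $\tau^{-1}$ is locally $\Gamma$-continuous. In particular, $\tau^{-1}$ is locally uniformly continuous. By Theorem~\ref{reg}(b), $\tau$ is locally $\Delta$-bicontinuous. Consequently
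$$\hlc\Gamma(X)=\tau^{-1}\circ\hlc\Delta(Y)\circ\tau=\hlc\Delta(X),$$
and Proposition~\ref{dist} gives $\Gamma=\Delta$.
\end{proof}

\end{document}
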